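\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\Se}{\tilde S_\eps}
\newcommand{\HH}{\mathcal H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A Short Proof of the Doubling Theorem\\ for Constant Mean Curvature Hypersurfaces in $S^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Butscher and Pacard constructed embedded constant mean curvature (CMC) hypersurfaces in $S^{n+1}$ by joining two nearby generalized Clifford hypersurfaces with small catenoidal necks, placed along a sufficiently symmetric orbit. This paper gives a short proof of their theorem which is the same in all dimensions $n\ge2$. The size of the necks is prescribed, and the value of the mean curvature is left as an unknown. The problem can then be solved in a scale-invariant norm, starting from a hypersurface given by a single formula. No Green's function, matching of asymptotic expansions or computation of the second fundamental form of this hypersurface is needed.
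\end{abstract}

\section{Introduction and Statement of Results}

\paragraph*{CMC hypersurfaces.}
Hypersurfaces of constant mean curvature are the critical points of area among hypersurfaces enclosing a given volume. After the round spheres, the simplest ones in $S^{n+1}\subset\R^{p+1}\times\R^{q+1}$, where $p,q\ge1$ and $p+q=n$, are the generalized Clifford hypersurfaces
\[
C_t:=S^p(\cos t)\times S^q(\sin t),\qquad 0<t<\tfrac\pi2 .
\]
Their mean curvature $H_t:=q\cot t-p\tan t$ decreases with $t$ and vanishes at $t_*:=\arctan\sqrt{q/p}$.

Examples with more topology are obtained by \emph{doubling} $C_{t_*}$, that is, by joining two nearby copies of it with small necks. Butscher and Pacard did this for $n=2$ in \cite{BP1} and for $n\ge3$ in \cite{BP2}. CMC doublings of nondegenerate minimal hypersurfaces in other manifolds were constructed by Pacard and Sun \cite{PS} by gluing, for $n\ge3$. Mazurowski \cite{M}, who also describes their result, constructed CMC doublings by min-max for hypersurfaces of index $0$ or $1$ and $n\le6$. For minimal doublings, which require many necks, see \cite{KY,KZ}.

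\paragraph*{The doubling theorem.}
Let $G$ be a finite subgroup of $O(p+1)\times O(q+1)$ containing
\[
\rho(x,y):=(x_1,-x_2,\dots,-x_{p+1},\,y_1,-y_2,\dots,-y_{q+1}).
\]
Let $\Lambda\subset C_{t_*}$ be the $G$-orbit of $\mu_0:=(\sqrt{p/n},0,\dots,0,\sqrt{q/n},0,\dots,0)$, and let $m_\Lambda$ be the number of its points. For $t\ne t_*$, let $t^-<t_*<t^+$ be the two parameters with $|H_{t^\pm}|=|H_t|$. One of them is $t$.

\begin{thm}[Butscher--Pacard]\label{th:main}
Let $n\ge2$, and suppose that the only $G$-invariant function of the form $\sum a^{kl}x_ky_l$ is zero. Then for every $t\neq t_*$ sufficiently near $t_*$ there is a smooth, closed, embedded hypersurface $S_t\subset S^{n+1}$ such that the following hold.
\begin{enumerate}
\item $S_t$ is $G$-invariant.
\item $S_t$ is diffeomorphic to the connected sum of two copies of $S^p\times S^q$ at $m_\Lambda$ points.
\item Suitably oriented, $S_t$ has constant mean curvature $H_t$.
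\item Outside a neighbourhood of $\Lambda$, which shrinks to $\Lambda$ as $t\to t_*$, it consists of a normal graph over $C_{t^+}$ and a normal graph over $C_{t^-}$. At any fixed distance from $\Lambda$ the graphing functions are $o(|t-t_*|)$ in every $C^k$ norm.
\item In a fixed neighbourhood of each point of $\Lambda$ it is a perturbation of a truncated, rescaled $n$-dimensional catenoid, whose ends continue into these two graphs. The perturbation is $O(|t-t_*|)$ in the scale-invariant $C^{2,\alpha}$ norm.
\item As $t\to t_*$, it converges in $C^\infty$ to two copies of $C_{t_*}$ away from $\Lambda$.
\end{enumerate}
\end{thm}

This is Theorem 1 of \cite{BP2}, with the word ``perturbation'' quantified in (4) and (5). The condition $t\ne t_*$ is implicit there, since the necks have size zero at $t_*$.

\paragraph*{Outline of the proof.}
In \cite{BP2} the mean curvature is fixed first. The hypersurfaces $C_{t^\pm}$ are bent by a Green's function, whose expansion depends on the dimension, and the size of the necks is chosen so that this expansion matches that of the catenoid. The correction is then sought in a space which allows it to be largest at the necks. It must therefore be very small, and this calls for an accurate computation of the initial mean curvature.

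Here the neck size $\eps$ is fixed first, while the mean curvature $h$ and the height $c$ of the necks are unknowns. These two extra parameters allow us to require that the rest of the correction be bounded by the distance to $\Lambda$. This bound is invariant under scaling, so the inverse function theorem applies on a ball whose radius does not depend on $\eps$. A crude approximate solution is then enough: we continue each catenoid outwards until it levels off. Its mean curvature is estimated by homogeneity. The linear estimate uses one explicit barrier and one limit on $C_{t_*}$, with no rescaled limits. At the end we find that $h$ is positive, continuous in $\eps$ and tends to zero, so it takes every small positive value.

\paragraph*{Relation to earlier work.}
The perturbative scheme, the use of $G$ to exclude Jacobi fields and the idea of proving the linear estimate by contradiction are taken from \cite{BP1,BP2}. The devices used on the neck also have precedents. Deformations that are vertical on the ends, weights that grow along the ends, and the separate treatment of low and high modes go back to Mazzeo, Pacard and Pollack \cite{MP,MPP}; see \cite{DHLS} for a recent version in higher dimensions. The function $\phi^{1-n}$ serves as a barrier in \cite{KP,BP2}. Closest to our treatment of the neck is Kleene's study \cite{K} of the Dirichlet problem on catenoids in $\R^3$, which uses the same rescaled mean curvature operator and the same kind of normalization at the waist. The contribution of this paper is the observation that, with $c$ and $h$ free, these devices apply to the whole closed hypersurface at once and make the matching unnecessary.

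No result of these papers is assumed. Apart from the formula for the variation of mean curvature, we use only the spectrum of the round sphere and textbook linear elliptic theory \cite{GT}.

\section{Examples}

The hypothesis of Theorem~\ref{th:main} holds whenever $G$ contains $(x,y)\mapsto(-x,y)$, since this map changes the sign of $\sum a^{kl}x_ky_l$. The group generated by this map, $\rho$ and the rotation through $\pi/k$ in the $(x_1,x_2)$-plane gives $m_\Lambda=2k$, for any $p,q,k\ge1$. Other examples can be found in \cite[\S2]{BP2}.

\section{The Building Blocks}

The mean curvature of a hypersurface with unit normal $N$ is $H=-\operatorname{div}N$. If a minimal hypersurface is moved by a vector field with normal component $f$, then the derivative of $H$ is the Jacobi operator $(\Delta+\|B\|^2+\mathrm{Ric}(N,N))f$, whatever the tangential component may be.

\subsection{The Minimal Clifford Hypersurface}

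\paragraph*{Definition and basic properties.}
Write $\Sigma:=C_{t_*}$. We identify a tubular neighbourhood of $\Sigma$ with a set of pairs $(z,v)\in\Sigma\times\R$, where $z$ is the nearest point of $\Sigma$ and the level set at height $v$ is $C_{t_*+v}$. The metric of the sphere becomes
\[
g=\dif v^2+\cos^2(t_*+v)\,g_{S^p}+\sin^2(t_*+v)\,g_{S^q},
\]
and $G$ acts on $z$ alone. The principal curvatures of $\Sigma$ are $\sqrt{q/p}$ and $-\sqrt{p/q}$, with multiplicities $p$ and $q$. Its Jacobi operator is therefore $L:=\Delta_\Sigma+2n$.

Let $\HH(u)$ be the mean curvature of the graph $v=u(z)$ with respect to the upward normal. This is a quasilinear elliptic operator with $\HH(0)=0$ and $\Dif\HH(0)=L$. Hence, locally,
\begin{equation}\label{eq:graph}
\HH(u)=a^{ij}\partial_{ij}u+a^i\partial_iu+a^0u ,
\end{equation}
where the coefficients are smooth functions of $(z,u,\dif u)$ which equal those of $L$ at $(z,0,0)$.

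\paragraph*{Analytic properties of the Jacobi operator.}
The hypothesis of Theorem~\ref{th:main} is used only in the following statement.

\begin{prop}\label{prop:sheets}
Let $c,d,h\in\R$. Suppose that $U^+$ and $U^-$ are $G$-invariant $C^2$ functions on $\Sigma\setminus\Lambda$, that $LU^\pm=\pm h$, and that $U^\pm$ tends to $c\pm d$ at $\Lambda$. Then $c=0$, $h=2nd$ and $U^\pm\equiv\pm d$.
\end{prop}

\begin{proof}
The eigenvalues of $-\Delta_\Sigma$ are
\[
n\Big(\frac{i(i+p-1)}{p}+\frac{j(j+q-1)}{q}\Big),\qquad i,j\ge0 .
\]
Each fraction is $0$, $1$ or greater than $2$ according as its index is $0$, $1$ or at least $2$. The kernel of $L$ thus corresponds to $i=j=1$ and consists of the functions $\sum a^{kl}x_ky_l$. It contains no invariant function other than zero.

Since $n\ge2$, isolated singularities of bounded solutions are removable. So $U^\pm\mp h/2n$ is an invariant element of the kernel, and $U^\pm\equiv\pm h/2n$. The limits at $\Lambda$ now give $c\pm d=\pm h/2n$.
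\end{proof}

\subsection{The Catenoid in \boldmath{$\R^{n+1}$}}

\paragraph*{Definition and basic properties.}
Put
\[
\phi(s):=\big(\cosh(n-1)s\big)^{\frac1{n-1}},\qquad \psi(s):=\int_0^s\phi^{2-n},\qquad \tau(s):=\tanh(n-1)s .
\]
These functions satisfy
\begin{equation}\label{eq:phi}
\phi'=\tau\phi,\qquad \tau^2=1-\phi^{2-2n},\qquad \tau'=(n-1)\phi^{2-2n},\qquad \tfrac12e^{|s|}\le\phi\le e^{|s|},\qquad |\psi|\le|s| .
\end{equation}
The catenoid $K$ is the image of the embedding $X(s,\Theta):=(\phi\,\Theta,\psi)$ of $\R\times S^{n-1}$. It has induced metric $\phi^2(\dif s^2+g_{S^{n-1}})$ and unit normal $\nu:=(-\phi^{1-n}\Theta,\tau)$. Its principal curvatures are $\phi^{-n}$, with multiplicity $n-1$, and $(1-n)\phi^{-n}$. Thus $K$ is minimal, and its Jacobi operator is
\[
L_K=\phi^{-2}(P+\Delta_{S^{n-1}}),\qquad P:=\partial_s^2+(n-2)\tau\,\partial_s+n(n-1)\phi^{2-2n}.
\]
We use it in the scale-invariant form $Jw:=\phi\,L_K(\phi w)$.

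\paragraph*{Analytic properties of the Jacobi operator.}
Let $\|w\|_s$ denote the $L^2$ norm of $w(s,\cdot)$ for the uniform probability measure on $S^{n-1}$. The conditions
\begin{equation}\label{eq:waist}
\int_{S^{n-1}}w(0,\cdot)=\int_{S^{n-1}}\partial_sw(0,\cdot)=0
\end{equation}
exclude the dilations and vertical translations of $K$.

\begin{prop}\label{prop:cat}
There is a constant $C=C(n)$ with the following property. If $T>0$ and $w\in C^2([-T,T]\times S^{n-1})$ satisfies \eqref{eq:waist} and $w(s,-\Theta)=w(s,\Theta)$, then
\[
\max_{|s|\le T}\|w\|_s\le C\Big(\max_{|s|\le T}\|Jw\|_s+\|w\|_T+\|w\|_{-T}\Big).
\]
\end{prop}

\begin{proof}
By homogeneity it suffices to bound the left side when the bracket is at most $1$. Write $\phi w=f_0(s)+f_1(s,\Theta)$, where $f_1$ has mean zero on each sphere. Since $(P+\Delta_{S^{n-1}})(\phi w)=\phi\,Jw$, we have
\[
|Pf_0|\le\phi\qquad\text{and}\qquad\|(P+\Delta_{S^{n-1}})f_1\|_s\le\phi .
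\]
We must bound $|f_0|$ and $\|f_1\|_s$ by $C\phi$.

\smallskip\noindent\textsc{The function $f_0$.}
By symmetry we may take $s\ge0$. Let $M(s):=\max_{[0,s]}|f_0'|$. By \eqref{eq:waist} we have $f_0(0)=f_0'(0)=0$, and so $|f_0(s)|\le sM(s)$. Integrate the identity
\[
(\phi^{n-2}f_0')'=\phi^{n-2}\big(Pf_0-n(n-1)\phi^{2-2n}f_0\big)
\]
and use that $\phi$ is increasing. This gives
\[
M(s)\le e^s+n^2\int_0^s\sigma\,\phi(\sigma)^{2-2n}M(\sigma)\,\dif\sigma .
\]
As $\sigma\phi^{2-2n}$ is integrable on $[0,\infty)$, Gronwall's inequality yields $M\le Ce^s$. Hence $|f_0|\le C\phi$.

\smallskip\noindent\textsc{The function $f_1$.}
Being even and of mean zero, $f_1(s,\cdot)$ contains only spherical harmonics of degree at least $2$, on which $-\Delta_{S^{n-1}}\ge2n$. Let $\ell(s):=\|f_1\|_s$. Where $\ell>0$ we have $\ell\ell'=\langle f_1,\partial_sf_1\rangle$ and, by Cauchy--Schwarz, $\ell\ell''\ge\langle f_1,\partial_s^2f_1\rangle$. Thus $\ell\,P\ell\ge\langle f_1,Pf_1\rangle\ge2n\ell^2-\phi\ell$, that is,
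\[
(P-2n)\ell\ge-\phi\qquad\text{where }\ell>0 .
\]
From \eqref{eq:phi} we compute $P\phi=(n-1)\phi+n(n-1)\phi^{3-2n}$ and $P\phi^{1-n}=(n-1)\phi^{1-n}$. Since $\phi^{3-2n}\le\phi^{1-n}$, the function $b:=\phi+n\phi^{1-n}$ satisfies
\[
(P-2n)b\le-(n+1)\phi .
\]
Suppose that $\lambda:=\max\ell/b>1$. As $\ell\le\phi\le b$ at $\pm T$, the function $\ell-\lambda b$ has an interior maximum with value zero. At that point $(P-2n)\ell\le\lambda(P-2n)b<-\phi$, a contradiction. So $\ell\le b\le(n+1)\phi$.
\end{proof}

\section{The Approximate Solution}

From now on $\eps>0$ is small, and $C$ denotes constants that do not depend on $\eps$.

\subsection{Local Coordinates}

Fix $r_0>0$ so that $5r_0$ is less than the injectivity radius of $\Sigma$ and the balls of radius $5r_0$ about the points of $\Lambda$ are disjoint. On each ball, regard $z$ as a vector in $\R^n$ by means of geodesic normal coordinates. Then $(z,v)\in\R^{n+1}$ are coordinates on $S^{n+1}$ in which $g$ is Euclidean at the origin. The elements of $G$ act between these charts by orthogonal maps of $z$. In the chart at $\mu_0$, the element $\rho$ acts by $z\mapsto-z$.

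Choose a smooth nondecreasing function $\beta$ with $\beta(r)=r$ for $r\le3r_0$ and $\beta$ constant for $r\ge4r_0$. Put $\zeta(z):=\beta(\operatorname{dist}_\Sigma(z,\Lambda))$. This function is $G$-invariant, is smooth on $\Sigma\setminus\Lambda$, and equals $|z|$ near $\Lambda$.

\subsection{Definition of the Approximate Solution}

The approximate solution is
\[
\Se:=\big\{\,(z,\eps\psi(s))\;:\;z\in\Sigma,\ s\in\R,\ \zeta(z)=\eps\phi(s)\,\big\}.
\]
We regard $s$, $\tau$ and $\zeta=\eps\phi$ as functions on it. Where $\zeta<3r_0$, it is exactly the catenoid $\eps K$ in each chart. Its two halves $\{\pm s>0\}$ are the graphs of $\pm k_\eps(\zeta)$ over $\{\zeta>\eps\}\subset\Sigma$, where $k_\eps$ is defined by $k_\eps(\eps\phi(s))=\eps\psi(s)$ for $s\ge0$. Thus $\Se$ is a smooth $G$-invariant hypersurface. It is the double of $\Sigma$ with $m_\Lambda$ balls removed, which is the connected sum in Theorem~\ref{th:main}. Denote its height by
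\[
\delta=\delta(\eps):=\max_{\Se}v .
\]

\begin{lemma}\label{lem:height}
The function $k_\eps$ is concave, $\eps\le C\delta$, and $\delta\to0$ as $\eps\to0$. On each compact subset of $\Sigma\setminus\Lambda$, the quotient $k_\eps(\zeta)/\delta$ is bounded in every $C^k$ norm and tends uniformly to $1$, and $\tau\to\pm1$ in $C^\infty$ on the two halves.
\end{lemma}

\begin{proof}
Let $s_1$ be the largest value of $s$ on $\Se$, so that $\delta=\eps\psi(s_1)$. By \eqref{eq:phi}, both $s_1$ and the values of $|s|$ over the compact set are $\log(1/\eps)+O(1)$. On $[0,\infty)$ the function $\psi$ is increasing and concave, with $\psi(0)=0$. Hence $\eps\psi(1)\le\delta\le\eps s_1$ and $|s|/s_1\le k_\eps(\zeta)/\delta\le1$. The remaining claims follow from $k_\eps'(r)=((r/\eps)^{2n-2}-1)^{-1/2}$ and $\tau^2=1-(\eps/\zeta)^{2n-2}$.
\end{proof}

\section{The Analysis}

\subsection{Deformations of the Approximate Solution}

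Fix a smooth function $\chi(s)$ that equals $1$ near $0$ and vanishes for $|s|\ge1$. Define a vector field along $\Se$ by
\[
V:=\chi\,\nu+(1-\chi)\,\tau^{-1}\partial_v .
\]
On the catenoids its Euclidean normal component is $V\cdot\nu=1$. Given a small $G$-invariant function $w$ on $\Se$ and a small number $c$, consider the $G$-equivariant map
\begin{equation}\label{eq:Y}
Y:=(z,v)+\zeta w\,V+c\,\partial_v
\end{equation}
of $\Se$ into $S^{n+1}$. Where $|s|\le1$ the sum is taken in the local coordinates. Where $\pm s\ge1$ only $v$ is changed, and $Y$ parameterizes the graph of
\begin{equation}\label{eq:u}
u^\pm:=c\pm k_\eps(\zeta)+\zeta w/\tau\qquad\text{over }\{\zeta\ge\eps\phi(1)\}\subset\Sigma .
\end{equation}
Let $H(Y)$ be the mean curvature of $Y$ for the normal on the side of $V$. We look for a zero of
\[
\Phi_\eps(w,c,h):=\zeta\,\big(H(Y)-h\big),\qquad h\in\R .
\]
On the two graphs this operator is
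\begin{equation}\label{eq:outer}
\Phi_\eps(w,c,h)=\zeta\,\big(\pm\HH(u^\pm)-h\big).
\end{equation}

\subsection{Function Spaces and Uniform Bounds}

Up to the action of $G$, the hypersurface $\Se$ is covered by three open pieces. One is the \emph{neck} $\{\zeta<2r_0\}$ at $\mu_0$, regarded as a subset of $\R\times S^{n-1}$ with the product metric. The other two are the \emph{outer pieces}, regarded as copies of $\{\zeta>r_0\}\subset\Sigma$. The overlaps have width bounded below, and on them the transition maps $z=\eps\phi(s)\Theta$ and their inverses have all derivatives bounded independently of $\eps$.

Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_G$ be the space of $G$-invariant $C^{k,\alpha}$ functions on $\Se$, and let $|w|_{k,\alpha}$ be the largest of the ordinary $C^{k,\alpha}$ norms of $w$ on the three pieces. The unknown $\xi=(w,c,h)$ belongs to
\[
\mathcal B_\eps:=\{w\in C^{2,\alpha}_G:\ w\text{ satisfies \eqref{eq:waist} on the neck}\}\times\R^2,\qquad \|\xi\|:=|w|_{2,\alpha}+|c|+|h| .
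\]
Write $\mathcal L_\eps:=\Dif\Phi_\eps(0)$, and let $J_\eps$ be the differential operator obtained by linearizing in $w$ alone.

\begin{prop}\label{prop:unif}
There are constants $R_0>0$ and $C$, independent of $\eps$, such that:
\begin{enumerate}
\item[(a)] for $\|\xi\|\le R_0$ the map $Y$ is an immersion transverse to $V$, and $\Phi_\eps$ is a smooth map of this ball into $C^{0,\alpha}_G$ whose first and second differentials are bounded by $C$;
\item[(b)] $J_\eps$ is elliptic and $|w|_{2,\alpha}\le C(|J_\eps w|_{0,\alpha}+\sup|w|)$;
\item[(c)] $|J_\eps w-Jw|\le C\zeta\,|w|_{2,\alpha}$ at every point of the neck.
\end{enumerate}
\end{prop}

\begin{proof}
On the neck, let $\partial$ denote differentiation in $s$ and in fixed charts of $S^{n-1}$. The mean curvature of an immersion is $\gamma^{ij}g\big(\partial_{ij}Y+\Gamma(\partial_iY,\partial_jY),N\big)$, where $\gamma$ is the induced metric and $\Gamma$ denotes the Christoffel symbols of $g$. So it has the form
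\[
H(Y)=\mathsf A(Y,\partial Y)\,\partial^2Y+\mathsf B(Y,\partial Y).
\]
The functions $\mathsf A$ and $\mathsf B$ do not depend on $\eps$. They are smooth where $\partial Y$ has rank $n$, and positively homogeneous in $\partial Y$ of degrees $-2$ and $0$. Since $g$ is Euclidean at the origin, the Euclidean mean curvature is $H^0(Y)=\mathsf A(0,\partial Y)\,\partial^2Y$. Setting $Y_i:=\zeta^{-1}\partial^iY$ for $i=0,1,2$, we get
\begin{align}
\zeta H(Y)&=\mathsf A(Y,Y_1)\,Y_2+\zeta\,\mathsf B(Y,Y_1),\label{eq:scaled}\\
H(Y)-H^0(Y)&=\frac{\mathsf A(\zeta Y_0,Y_1)-\mathsf A(0,Y_1)}{\zeta}\,Y_2+\mathsf B(\zeta Y_0,Y_1)=:E(\zeta,Y_0,Y_1,Y_2).\label{eq:E}
\end{align}
By Taylor's formula, $E$ is a smooth function of its arguments up to $\zeta=0$.

Now take $Y=\eps X+\zeta wV+c\,\partial_v$. By \eqref{eq:phi}, the quantities $\zeta$, $\eps X$, $\zeta V$ and each of their derivatives are bounded by a constant times $\zeta$. Hence $Y$, $Y_1$ and $Y_2$ are affine functions of $(c,w,\partial w,\partial^2w)$ whose coefficients are bounded, with all derivatives, independently of $\eps$. When $c=0$ the same is true of $Y_0$. At $w=0$, the map $Y_1=\partial X/\phi$ is a linear isometry from the tangent space of the cylinder onto $\nu^\perp$, while $V$ is bounded and $V\cdot\nu=1$. So for small $R_0$ the arguments in \eqref{eq:scaled} stay in a fixed compact subset of the domain of $\mathsf A$ and $\mathsf B$, and $V$ stays uniformly transverse to $Y$.

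It follows that on the neck $\Phi_\eps$ is a smooth function of the point and of $(c,h,w,\partial w,\partial^2w)$, with all derivatives bounded independently of $\eps$. On the outer pieces the same holds by \eqref{eq:outer} and Lemma~\ref{lem:height}. This proves (a), and shows that the coefficients of $J_\eps$ are uniformly bounded in $C^1$. The principal part of $J_\eps$ is $g(V,N)\,\zeta^2\gamma^{ij}\partial_{ij}$, which is uniformly elliptic on each piece. So the interior Schauder estimates give (b).

Finally, for $c=0$ we have $\zeta H^0(Y)=\phi\,H^0(X+\phi wV)$. Its linearization at $w=0$ is $J$, because $K$ is minimal and $V\cdot\nu=1$. By \eqref{eq:E}, the operator $J_\eps-J$ is $\zeta$ times the linearization of $E$ in $w$, which has bounded coefficients. This proves (c).
\end{proof}

\subsection{The Linear Estimate}

\begin{prop}\label{prop:lin}
For small $\eps$ the operator $\mathcal L_\eps:\mathcal B_\eps\to C^{0,\alpha}_G$ is invertible, and $\|\mathcal L_\eps^{-1}\|\le C$.
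\end{prop}

\begin{proof}
The operator $J_\eps:C^{2,\alpha}_G\to C^{0,\alpha}_G$ is Fredholm of index zero, since $J_\eps-\lambda$ is invertible for large $\lambda$ and commutes with $G$. Imposing the two conditions \eqref{eq:waist} and adding the two variables $c,h$ leaves the index unchanged. It is therefore enough to show that $\|\xi\|\le C|\mathcal L_\eps\xi|_{0,\alpha}$.

If this fails, there are $\eps_j\to0$ and $\xi_j=(w_j,c_j,h_j)\in\mathcal B_{\eps_j}$ with $\|\xi_j\|=1$ and $|\mathcal L_{\eps_j}\xi_j|_{0,\alpha}\to0$. Along a subsequence $c_j\to c$, $h_j\to h$, and the restrictions of $w_j$ to the two halves converge in $C^2_{\rm loc}(\Sigma\setminus\Lambda)$ to functions $w^\pm$ with $|w^\pm|\le1$. Linearize \eqref{eq:outer} and pass to the limit using Lemma~\ref{lem:height}. We find that $U^\pm:=c\pm\zeta w^\pm$ satisfies $LU^\pm=\pm h$. Proposition~\ref{prop:sheets} with $d=0$ gives $c=h=0$ and $w^\pm=0$.

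Thus $w_j\to0$ uniformly on $\{\zeta\ge r\}$ for each $r\in(0,r_0)$. Also $|J_{\eps_j}w_j|_{0,\alpha}\to0$, by Proposition~\ref{prop:unif}(a) and because $c_j,h_j\to0$. On the part $\{\zeta\le r\}$ of the neck, Proposition~\ref{prop:unif}(c) then gives $|Jw_j|\le Cr+o(1)$. Since $\rho\in G$, the function $w_j$ is even in $\Theta$, and Proposition~\ref{prop:cat} applies on that part. We conclude that
\[
\|w_j\|_s\le Cr+o(1)
\]
uniformly along the whole neck, with $C$ independent of $r$. As $r$ is arbitrary, $\sup_s\|w_j\|_s\to0$. The $w_j$ are uniformly Lipschitz on the spheres $\{s\}\times S^{n-1}$, so $\sup|w_j|\to0$. Now Proposition~\ref{prop:unif}(b) gives $|w_j|_{2,\alpha}\to0$, which contradicts $\|\xi_j\|=1$.
\end{proof}

\subsection{The Mean Curvature of the Approximate Solution}

\begin{prop}\label{prop:err}
We have $|\Phi_\eps(0)|_{0,\alpha}\le C\delta$.
\end{prop}

\begin{proof}
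On the outer pieces this follows from \eqref{eq:graph}, \eqref{eq:outer} and Lemma~\ref{lem:height}. On the neck $H^0(\eps X)=0$, so $\Phi_\eps(0)=\zeta E$, with $E$ evaluated on $\eps X$. Where $|s|\le2$, this function and its first derivatives are bounded by $C\eps\le C\delta$.

Where $|s|\ge1$, consider the maps $Y^\theta:=(\zeta\Theta,\theta\eps\psi)$ for $0\le\theta\le1$. Since $|\tau|\ge\tau(1)>0$, the horizontal part of $Y^\theta_1$ is uniformly invertible. So the arguments of $E$ stay in a fixed compact subset of its domain, and their derivatives are bounded. At $\theta=0$ we have a piece of $\{v=0\}$. This is minimal both for $g$ and for the Euclidean metric, so $E$ vanishes on it. Therefore
\[
\Phi_\eps(0)=\sum_{i=0}^2\int_0^1\frac{\partial E}{\partial Y_i}\big(\zeta,Y^\theta_0,Y^\theta_1,Y^\theta_2\big)\cdot\big(0,\eps\,\partial^i\psi\big)\,\dif\theta .
\]
Here $|\eps\psi|\le\delta$, and each derivative of $\eps\psi$ is $O(\eps)$. So this expression is bounded by $C\delta$ in $C^1$.
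\end{proof}

\subsection{The Nonlinear Problem}

By Propositions~\ref{prop:unif}(a) and~\ref{prop:lin}, there is a radius $R\in(0,R_0)$, independent of $\eps$, such that the map $\xi\mapsto\xi-\mathcal L_\eps^{-1}\Phi_\eps(\xi)$ has Lipschitz constant at most $\frac12$ on the ball $\|\xi\|\le R$. By Proposition~\ref{prop:err} it moves the origin by at most $C\delta$. For small $\eps$ it is thus a contraction of that ball. Hence $\Phi_\eps$ has exactly one zero $(w_\eps,c_\eps,h_\eps)$ in the ball, and
\begin{equation}\label{eq:sol}
|w_\eps|_{2,\alpha}+|c_\eps|+|h_\eps|\le C\delta .
\end{equation}
The corresponding immersion $Y_\eps$ has constant mean curvature $h_\eps$, and it is smooth by elliptic regularity. Let $u_\eps^\pm$ be its graphing functions \eqref{eq:u}.

\begin{prop}\label{prop:limit}
As $\eps\to0$ we have $h_\eps/\delta\to2n$ and $u^\pm_\eps/\delta\to\pm1$ in $C^\infty_{\rm loc}(\Sigma\setminus\Lambda)$.
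\end{prop}

\begin{proof}
By \eqref{eq:sol} and Lemma~\ref{lem:height}, the functions $u^\pm_\eps/\delta$ are locally bounded in $C^{2,\alpha}$. Write the equation $\HH(u_\eps^\pm)=\pm h_\eps$ in the form \eqref{eq:graph} and divide it by $\delta$. Repeated use of the Schauder estimates then bounds $u^\pm_\eps/\delta$ locally in every $C^k$. So every sequence $\eps\to0$ has a subsequence along which $(u_\eps^\pm,c_\eps,h_\eps)/\delta$ converges to some $(U^\pm,c,h)$. The limit satisfies $LU^\pm=\pm h$. By \eqref{eq:u}, \eqref{eq:sol} and Lemma~\ref{lem:height}, it also satisfies $|U^\pm-(c\pm1)|\le C\zeta$. Proposition~\ref{prop:sheets} with $d=1$ gives $h=2n$ and $U^\pm\equiv\pm1$.
\end{proof}

\subsection{The Conclusion of the Proof}

\paragraph*{Embeddedness.}
By \eqref{eq:u} and \eqref{eq:sol} there is a constant $C_1$ such that
\[
\tfrac12(u_\eps^+-u_\eps^-)\ge k_\eps(\zeta)-C_1\delta\zeta\qquad\text{on }\{\zeta\ge\eps\phi(1)\}.
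\]
Fix $r\in(0,r_0)$ with $C_1r<1$. The right side is a concave function of $\zeta$. It equals $\eps(\psi(1)-C_1\delta\phi(1))$ at $\zeta=\eps\phi(1)$ and $\delta(1-C_1r+o(1))$ at $\zeta=r$. For small $\eps$ it is positive at both values, and hence between them. On $\{\zeta\ge r\}$ we have $u_\eps^+>u_\eps^-$ by Proposition~\ref{prop:limit}. So $Y_\eps$ is injective on $\{|s|\ge1\}$.

On the part $\{|s|\le2\}$ of each catenoid, $(Y_\eps-c_\eps\partial_v)/\eps=X+\phi w_\eps V$ converges in $C^2$ to the embedding $X$. So $Y_\eps$ is injective on $\{|s|\le2\}$ as well. The same convergence shows that the image of $\{|s|\le1\}$ lies over $\{\zeta<\eps\phi(2)\}$, whereas the image of $\{|s|\ge2\}$ lies over $\{\zeta\ge\eps\phi(2)\}$. Hence $Y_\eps$ is an embedding.

\paragraph*{Prescribing the mean curvature.}
Fix $\eps_0$ so small that all of the above holds, and $h_\eps>0$, for $0<\eps\le\eps_0$. We claim that $h_\eps$ is continuous on this interval. Let $\eps_j\to\eps\in(0,\eps_0]$. Any subsequence has a further subsequence along which $c_{\eps_j}$ and $h_{\eps_j}$ converge and $w_{\eps_j}$ converges in $C^2_{\rm loc}$ on each of the three open pieces. The transition maps and the local expressions of $\Phi_\eps$ depend continuously on $\eps$. So the limit is a zero of $\Phi_\eps$ in $\mathcal B_\eps$, of norm at most $R$. By uniqueness it is $(w_\eps,c_\eps,h_\eps)$, and the claim follows.

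Since $h_\eps\to0$ as $\eps\to0$, the intermediate value theorem gives, for every $t\ne t_*$ near $t_*$, an $\eps=\eps(t)$ with $h_\eps=|H_t|$. Moreover $\eps(t)\to0$ as $t\to t_*$, because $h_\eps$ has a positive minimum on each compact subset of $(0,\eps_0]$. Put
\[
S_t:=Y_{\eps}(\Se),\qquad\eps=\eps(t),
\]
and reverse the normal if $H_t<0$. Properties (1), (2) and (3) hold by construction.

The derivative of $H_t$ at $t_*$ is $-2n$, so Proposition~\ref{prop:limit} gives $t^\pm-t_*=\pm\delta+o(\delta)$. In particular $|t-t_*|/\delta\to1$. The graph of $u_\eps^\pm$ is the normal graph of $u^\pm_\eps-(t^\pm-t_*)$ over $C_{t^\pm}$, so the same proposition gives (4) and (6). Finally, \eqref{eq:Y} and \eqref{eq:sol} show that near each point of $\Lambda$ the hypersurface $S_t$ is obtained from the catenoid $\eps K+c_\eps\partial_v$, truncated at radius $2r_0$, by the displacement $\zeta w_\eps V$ with $|w_\eps|_{2,\alpha}\le C\delta$. This is (5), and Theorem~\ref{th:main} is proved. \hfill\qedsymbol

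\begin{thebibliography}{99}

\bibitem{BP1} A. Butscher and F. Pacard, \emph{Doubling constant mean curvature tori in $S^3$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 611--638.

\bibitem{BP2} A. Butscher and F. Pacard, \emph{Generalized doubling constructions for constant mean curvature hypersurfaces in $S^{n+1}$}, Ann. Global Anal. Geom. \textbf{32} (2007), 103--123; arXiv:math/0511744.

\bibitem{DHLS} C. De Lellis, J. Hirsch, Z. Lihn and L. Spolaor, \emph{Stationary varifolds with singularities II}, arXiv:2609.20647.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second ed., Springer, 1983.

\bibitem{KP} S. Kaabachi and F. Pacard, \emph{Riemann minimal surfaces in higher dimensions}, J. Inst. Math. Jussieu \textbf{6} (2007), 613--637.

\bibitem{KY} N. Kapouleas and S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. \textbf{132} (2010), 257--295.

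\bibitem{KZ} N. Kapouleas and J. Zou, \emph{Minimal hypersurfaces in $\mathbb S^4(1)$ by doubling the equatorial $\mathbb S^3$}, arXiv:2405.18283.

\bibitem{K} S. J. Kleene, \emph{Estimates for the constant mean curvature Dirichlet problem on catenoids}, arXiv:2308.04257.

\bibitem{M} L. Mazurowski, \emph{CMC doublings of minimal surfaces via min-max}, arXiv:2010.01094.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. \textbf{9} (2001), 169--237.

\bibitem{MPP} R. Mazzeo, F. Pacard and D. Pollack, \emph{Connected sums of constant mean curvature surfaces in Euclidean 3 space}, J. Reine Angew. Math. \textbf{536} (2001), 115--165.

\bibitem{PS} F. Pacard and T. Sun, \emph{Doubling construction for CMC hypersurfaces in Riemannian manifolds}, preprint (cited after \cite{M}).

\end{thebibliography}

\end{document}
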